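\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\rule{2mm}{2mm}\medskip}
\newenvironment{pfn}[1]{\noindent{\sc Proof of Lemma} #1.\enspace}{\hfill\rule{2mm}{2mm}\medskip}

\newcommand{\R}{{\bf R}}
\newcommand{\T}{{\bf T}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{{\bf Periodic solutions of completely resonant wave equations:\\
a short proof of the Berti--Bolle theorems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We give a short proof of the theorems of Berti and Bolle on small classical
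solutions of minimal period $2\pi/(n\om)$ for completely resonant wave equations
with a general nonlinearity and a strongly irrational frequency $\om$.
The range equation is solved in a norm that contains no space derivative.
For nonlinearities with an even leading term, one inequality on the diagonals of
inscribed quadrilaterals gives both the sign of the reduced nonlinearity and the
minimal period. It also removes the restriction $n\ge2$ from the original statements.
\\[2mm]
Keywords: Nonlinear wave equation, periodic solutions, complete resonance,
minimal period, mountain pass.
\\[1mm]
2020 AMS subject classification: 35L05, 35B10, 37K50, 58E05.

\section{Introduction}

We consider time-periodic solutions of
\begin{equation}\label{main}
u_{tt}-u_{xx}+f(u)=0,\qquad u(t,0)=u(t,\pi)=0,
\end{equation}
under the assumption
\begin{itemize}
\item[(F)] for some integer $p\ge2$, $f\in C^{2p}(\R,\R)$ and
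$f(u)=au^p+O(|u|^{p+1})$ at $u=0$, with $a\ne0$.
\end{itemize}
The frequencies of the linearized equation are all integers, so the problem is
completely resonant.

In finite dimensions, periodic orbits near a resonant equilibrium were found
variationally by Weinstein \cite{We} and by Fadell and Rabinowitz \cite{FR}.
For \eqref{main} there are two further obstacles: the kernel of the linearized
problem is infinite dimensional, and irrational frequencies produce small divisors.
Bambusi \cite{Ba} and Bambusi and Paleari \cite{BP} showed that a contraction
argument overcomes the small divisors for strongly irrational frequencies, here those in
$$
W_\gamma:=\Big\{\om>0\ \Big|\ |\om l-j|\ge\frac\gamma l\ \text{ for all integers } l,j\ge1,\ j\ne l\Big\}.
$$
This set is empty for $\gamma>1$ by Dirichlet's theorem, so we always take
$0<\gamma\le1$. For $\gamma<1/3$ it accumulates at $1$ from both sides \cite{BP}.
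The paper \cite{BP} treats a cubic leading term by continuing nondegenerate solutions
of a limit equation. Berti and Bolle \cite{BB0} replaced nondegeneracy by a mountain
pass argument and reached every $f$ satisfying (F). Their work was published in
\cite{BB1,BB2}; see also the monograph \cite{Be}. Later developments include sets of
frequencies of positive measure, for particular nonlinearities \cite{BB3,GMP}, and
Klein--Gordon equations on the three-sphere \cite{BLS}.

Our purpose is a short proof of the four main theorems of \cite{BB0}.
Let $q$ be the least odd integer with $f^{(q)}(0)\ne0$ if there is one below $2p-1$,
and let $q:=2p-1$ otherwise. Put $b:=f^{(q)}(0)/q!$. In particular $q=p$ and $b=a$
when $p$ is odd. We show that for some $c=c(f)>0$ the conditions
\begin{equation}\label{small}
\om\in W_\gamma,\qquad \big(|\om-1|\,n^2\big)^{\frac{p-1}{q-1}}\le c\,\gamma
\end{equation}
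yield a pair of small $C^2$ solutions, even in time and of minimal period
$2\pi/(n\om)$, in each of the following cases.
\begin{itemize}
\item $q<2p-1$, $(\om-1)b>0$ and $n\ge1$. This is Theorem \ref{th1}, and it contains
\cite[Theorems 4.1, 4.2]{BB0}.
\item $q=2p-1$, $b\le0$, $\om<1$ and $n\ge1$. This is Theorem \ref{th2}, and it contains
\cite[Theorem 4.3]{BB0} and the case $b<0$ of \cite[Theorem 4.4]{BB0}.
\item $q=2p-1$, $b>0$, $n\ge N_0(f)$, and either $\om>1$, or $\om<1$ and $b<p\pi^2a^2/24$.
This is Theorem \ref{th3}, and it contains the rest of \cite[Theorem 4.4]{BB0}.
\end{itemize}
Condition \eqref{small} is the one imposed in each of those theorems.
In the second case \cite{BB0} requires $n\ge2$ when $p\ge4$, and Remark 4.2 there
suggests that this restriction is technical. Theorem \ref{th2} confirms it.

Let us describe where the argument becomes simpler.
\begin{enumerate}
\item We measure functions by their $H^1$ norm in time, uniformly in $x$. This norm does
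not depend on $\om$, and all the linear theory reduces to the bound
$\sum_{j\ne l}|j^2-\om^2l^2|^{-1}\le8/\gamma$ and the resolvent identity.
One identity, \eqref{exact}, then gives the leading term of the reduced functional
for all nonlinearities at once.
\item When $q=2p-1$ the leading term is nonlocal. In \cite{BB0} it is computed
explicitly, and $p=2$ is treated apart. We never evaluate it. Lemma \ref{chords} shows
that it agrees, up to a factor $2^{2p-1}$, with a quantity invariant under dilations.
Dividing the period by two or more costs a factor of at least $2^{2p}$, and the minimal period follows.
\item Regularity requires no estimate in higher norms. The solution map of the range
equation is smooth and commutes with time translations, so it preserves
differentiability in time.
\end{enumerate}

Several ideas are borrowed. From \cite{BB0} come the variational reduction, the use of
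the subspaces $V_n$ and of the critical level to detect the period, the leading term
$G$, the integral formula for the inverse of the wave operator in the proof of
Lemma \ref{formula}, and the two test functions in Theorem \ref{th3}.
The cut-off in Section \ref{sec:abs}, which avoids the deformation lemma of \cite{BB0},
is recalled from later accounts of that work, see \cite{Be}, and we claim no novelty for it.
Deriving regularity from equivariance goes back to Dancer \cite{Da}, and Kmit and Recke
\cite{KR} apply it to hyperbolic periodic problems.
Everything we need is proved below, apart from basic functional analysis and the
Mountain Pass Theorem.

Section \ref{sec:var} contains the reduction and Section \ref{sec:abs} the critical point
argument. The theorems are obtained in Section \ref{sec:appl}, and the regularity of the
solutions in Section \ref{sec:reg}. Four short proofs are collected in the Appendix.

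\section{The variational setting}\label{sec:var}

Let $\T:=\R/2\pi\Z$ and $\Om:=\T\times(0,\pi)$, and let $\la\cdot\ra$ denote the mean
value over $\T$ or $\Om$. The function $u(\om t,x)$ solves \eqref{main} if
$u:\overline\Om\to\R$ solves
\begin{equation}\label{freq}
\om^2u_{tt}-u_{xx}+f(u)=0,\qquad u(t,0)=u(t,\pi)=0.
\end{equation}
Fix $n\ge1$ and $\om\in W_\gamma\cap[1/2,3/2]$, and set
$$\mu:=(\om^2-1)n^2.$$
The constants $C$, and those implied by $O(\cdot)$, may depend on $f$ but never on
$n$, $\om$ or $\gamma$.

Our Banach space is
$$
X_n:=\Big\{u\in C\big([0,\pi];H^1(\T)\big)\ \Big|\ u \text{ is } \tfrac{2\pi}{n}\text{-periodic in } t\Big\},
\qquad
\|u\|^2:=\max_{0\le x\le\pi}\int_\T\Big(u^2+\frac{u_t^2}{n^2}\Big)dt .
$$
Lemmas \ref{comp}--\ref{range} are proved in the Appendix.

\begin{lemma}\label{comp}
For $u,h\in X_n$ we have $|u|_\infty\le C\|u\|$ and $\|uh\|\le C\|u\|\|h\|$.
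If $\psi\in C^1(\R)$, $\psi(0)=0$ and $\psi'(s)=O(|s|^{i-1})$ at $0$ for an integer $i\ge1$, then
$\|\psi(u)\|\le C_\psi\|u\|^i$ for $\|u\|\le1$.
The map $u\mapsto f(u)$ is $C^3$ on $X_n$, with differential $h\mapsto f'(u)h$.
\end{lemma}

We write $h_{lj}$, $l\in\Z$, $j\ge1$, for the coefficients of $h\in L^2(\Om)$ in the basis
$e^{ilt}\sin jx$, and define
$$
T_\om h:=\sum_{j\ne|l|}\frac{h_{lj}}{j^2-\om^2l^2}\,e^{ilt}\sin jx .
$$
This operator is real and symmetric in $L^2(\Om)$. It commutes with time translations and
with $t\mapsto-t$. The operator $T_1$ has norm at most $1$ on $L^2(\Om)$.

\begin{lemma}\label{lin}
$T_\om$ maps $X_n$ to functions of $X_n$ that vanish at $x=0,\pi$. For $g,h\in X_n$,
\begin{equation}\label{linest}
\|T_\om h\|\le\frac C\gamma\|h\|,\qquad
\Big|\int_\Om g\,(T_\om-T_1)h\Big|\le C\frac{|\mu|}\gamma\|g\|\,\|h\| .
\end{equation}
\end{lemma}

\begin{lemma}\label{range}
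There is $c_0=c_0(f)\in(0,2^{1-p}]$ such that on the ball
$B:=\{v\in X_n\mid\|v\|^{p-1}<c_0\gamma\}$ there is a $C^3$ map $U:B\to X_n$ satisfying
\begin{equation}\label{fix}
U(v)=v-T_\om f(U(v)),\qquad \|U(v)\|\le2\|v\|,\qquad \|U(v)-v\|\le\frac C\gamma\|v\|^p .
\end{equation}
It commutes with time translations and with $t\mapsto-t$.
\end{lemma}

We apply $U$ to the free waves that are even and $2\pi/n$-periodic in time,
$$
V_n:=\Big\{v=\eta(t+x)-\eta(t-x)\ \Big|\ \eta\in H^1(\T)\text{ odd and }\tfrac{2\pi}n\text{-periodic}\Big\}.
$$
These are the sums $\sum\xi_l\cos lt\sin lx$ over the positive multiples $l$ of $n$, with
$\sum l^2\xi_l^2<\infty$. With the scalar product $(v,h)_n:=n^{-2}\int_\Om v_th_t$ and its
norm $|\cdot|_n$, $V_n$ is a Hilbert space compactly embedded in $L^2(\Om)$.
For $\psi\in L^1(\T^2)$ a change of variables gives
\begin{equation}\label{char}
\int_\Om\psi(t-x,t+x)\,dt\,dx=\frac12\int_{\T^2}\psi .
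\end{equation}
Hence $|v|_n^2=4\pi^2n^{-2}\la\eta'^2\ra$, and Wirtinger's inequality yields
$\|v\|+|\eta|_\infty\le C|v|_n$. By \eqref{char} again, the dilation
$\eta\mapsto\eta(n\,\cdot)$ defines an isometry $D_n$ of $V_1$ onto $V_n$ that preserves
the integrals $\int_\Om v^i$. These integrals vanish for odd $i$, because
\begin{equation}\label{odd}
v(t+\pi,\pi-x)=-v(t,x).
\end{equation}

On $V_n\cap B$ we define the $C^1$ functionals
$$
H(v):=\int_\Om\Big(F(u)+\frac12f(u)\,T_\om f(u)\Big),\qquad
\Phi(v):=\frac\mu2|v|_n^2-H(v),
$$
where $u=U(v)$ and $F(s):=\int_0^sf$.

\begin{lemma}\label{crit}
We have $DH(v)[h]=\int_\Om f(u)h$. The function $u$ is even in $t$, vanishes at $x=0,\pi$,
and satisfies $u_{lj}=v_{lj}$ for $j=|l|$. If $v$ is a critical point of $\Phi$, then
\begin{equation}\label{weak}
(j^2-\om^2l^2)\,u_{lj}+f(u)_{lj}=0\qquad\text{for all }l\in\Z,\ j\ge1 .
\end{equation}
\end{lemma}

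\begin{pf}
By \eqref{fix}, $\dot u:=DU(v)[h]$ satisfies $\dot u+T_\om(f'(u)\dot u)=h$.
Since $T_\om$ is symmetric,
$$DH(v)[h]=\int_\Om f(u)\big(\dot u+T_\om(f'(u)\dot u)\big)=\int_\Om f(u)h .$$
The properties of $u$, and \eqref{weak} for $j\ne|l|$, follow from Lemmas \ref{lin} and \ref{range}.
Let $j=|l|$. If $n$ does not divide $l$, both terms of \eqref{weak} vanish. Otherwise we test
$D\Phi(v)=0$ with $h=\cos lt\sin jx$. As $v$ and $f(u)$ are even in $t$, this gives
$(\om^2-1)l^2v_{lj}=f(u)_{lj}$, which is \eqref{weak}.
\end{pf}

\section{An abstract result}\label{sec:abs}

We use the Mountain Pass Theorem \cite{AR} in the following form. Let $E$ be a Hilbert space
and $\varphi\in C^1(E,\R)$. Suppose that every sequence along which $\varphi$ is bounded and
$\nabla\varphi\to0$ has a convergent subsequence. If $|e|>1$ and
$\inf_{|y|=1}\varphi>\max\{\varphi(0),\varphi(e)\}$, then $\varphi$ has a critical value
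between $\inf_{|y|=1}\varphi$ and $\max_{0\le s\le1}\varphi(se)$.

\begin{proposition}\label{abs}
Let $k>2$ and $\theta>0$. Assume that
\begin{itemize}
\item[(H1)] $G_0\in C^1(E,\R)$ is positively homogeneous of degree $k$, and $\sup_{|y|=1}G_0=1/k$;
\item[(H2)] $R$ is $C^1$ on $\{|y|<3\}$, and $|R(y)|+|DR(y)[y]|\le\theta$ there;
\item[(H3)] $\nabla G_0$ and $\nabla R$ map bounded subsets of their domains to relatively compact sets.
\end{itemize}
If $\theta$ is small enough, then $\frac12|y|^2-G_0(y)-R(y)$ has a critical point $y$ with
$$|y|^2=1+O(\theta),\qquad kG_0(y)=1+O(\theta).$$
The threshold for $\theta$ and the implied constants depend only on $k$.
\end{proposition}

\begin{pf}
Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[4,\infty)$. Put
$$\varphi(y):=\tfrac12|y|^2-G_0(y)-\chi(|y|^2)R(y),\qquad d:=\tfrac12-\tfrac1k>0 .$$
Then $\varphi\in C^1(E,\R)$ and, uniformly on $E$,
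\begin{equation}\label{euler}
D\varphi(y)[y]=|y|^2-kG_0(y)+O(\theta),\qquad
\varphi(y)-\tfrac1kD\varphi(y)[y]=d\,|y|^2+O(\theta).
\end{equation}
By the second identity, a sequence with $\varphi$ bounded and $\nabla\varphi\to0$ is bounded.
It has a convergent subsequence by (H3), because
$$\nabla\varphi(y)=\big(1-2\chi'(|y|^2)R(y)\big)y-\nabla G_0(y)-\chi(|y|^2)\nabla R(y)$$
and the coefficient of $y$ lies in $[1/2,3/2]$.

We have $\varphi(0)=O(\theta)$, and $\varphi\ge d-\theta$ on the unit sphere.
Choose a unit vector $e$ with $kG_0(e)\ge1-\theta$. For $s\ge0$,
$$\varphi(se)\le\frac{s^2}2-(1-\theta)\frac{s^k}k+\theta .$$
The right side has maximum $d+O(\theta)$ and tends to $-\infty$ as $s\to\infty$.
So $\varphi$ has a critical point $y$ with $\varphi(y)=d+O(\theta)$.
Now \eqref{euler} gives the two estimates. In particular $|y|^2<2$, so the cut-off equals $1$ near $y$.
\end{pf}

\section{Application to the wave equation}\label{sec:appl}

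Set $k:=q+1$, an even integer with $4\le k\le2p$. The leading part of $H$ is the following
polynomial on $V_1$, homogeneous of degree $k$:
$$
G(v):=\frac bk\int_\Om v^k\quad\text{if }k<2p,\qquad\quad
G(v):=\frac bk\int_\Om v^k-\frac{a^2}2\int_\Om v^p\,T_1v^p\quad\text{if }k=2p .
$$

\begin{lemma}\label{expand}
If $v\in V_n\cap B$ and $r:=|v|_n\le1$, then
$$\big|DH(v)[v]-kG(v)\big|\le Cr^k\varepsilon,\qquad
\text{where }\ \varepsilon:=r+\frac{r^{p-1}}\gamma+\frac{|\mu|}\gamma .$$
\end{lemma}

\begin{pf}
Let $u:=U(v)$, $w:=u-v=-T_\om f(u)$ and $g:=v\int_0^1f'(v+sw)\,ds$.
Then $(f(u)-f(v))v=gw$, so Lemma \ref{crit} gives
\begin{equation}\label{exact}
DH(v)[v]=\int_\Om f(v)v-\int_\Om g\,T_\om f(u).
\end{equation}
Odd powers of $v$ have zero integral. By Taylor's formula and the definition of $q$, the first
term is therefore $b\int_\Om v^k+O(r^{k+1})$.

By \eqref{fix}, $\|v+sw\|\le2\|v\|$ for $0\le s\le1$, and $\|w\|\le Cr\varepsilon$.
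Apply Lemma \ref{comp} to the functions $f$, $f'$, $f(s)-as^p$ and $f'(s)-pas^{p-1}$. We get
$$
\|f(u)\|+\|g\|\le Cr^p,\qquad \|f(u)-av^p\|+\|g-pav^p\|\le Cr^p\varepsilon .
$$
By \eqref{linest} and the $L^2$ bound on $T_1$,
$$
\int_\Om g\,T_\om f(u)=\int_\Om g\,T_1f(u)+O(r^{2p}\varepsilon)
=pa^2\int_\Om v^p\,T_1v^p+O(r^{2p}\varepsilon).
$$
This proves the lemma for $k=2p$. For $k<2p$ the last integral is $O(r^{2p})=O(r^{k+1})$
and joins the error.
\end{pf}

For a sign $\sigma=\pm1$ let
$$M_n:=\sup\{\sigma G(v)\mid v\in V_n,\ |v|_n=1\}.$$
Existence and minimality of the period both follow from one property of these numbers.

\begin{proposition}\label{key}
Suppose that there are $M>0$ and $N_0\ge1$, depending only on $f$, such that
\begin{equation}\label{gap}
M\le M_n\le2^{k-1}M\qquad\text{for all }n\ge N_0 .
\end{equation}
Then there is $c=c(f)>0$ with the following property. If $\sigma(\om-1)>0$, $n\ge N_0$ and
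\eqref{small} holds, then \eqref{freq} has two distinct solutions $u(t,x)$ and
$u(t+\pi,\pi-x)$ in $C^2(\overline\Om)$, even in $t$ and of minimal period $2\pi/n$. Moreover
$$|u|_\infty\le C\big(|\om-1|n^2\big)^{1/(q-1)}.$$
\end{proposition}

\begin{pf}
Define $\delta>0$ by $|\mu|\delta^2=kM_n\delta^k$, that is, $\delta^{q-1}=|\mu|/(kM_n)$.
Since $q\ge p$, $\gamma\le1$ and $M_n\ge M$, condition \eqref{small} makes $|\om-1|$, $\delta$,
$\delta^{p-1}/\gamma$ and $|\mu|/\gamma$ tend to $0$ with $c$, uniformly in $n,\om,\gamma$.
For small $c$ and $y\in V_n$ with $|y|_n<3$ we thus have $\delta y\in B$, and
$$
\frac{\Phi(\delta y)}{\mu\delta^2}=\frac12|y|_n^2-G_0(y)-R(y),\qquad
G_0:=\frac{\sigma G}{kM_n},\qquad
R(y):=\sigma\,\frac{H(\delta y)-G(\delta y)}{kM_n\delta^k}.
$$
Hypothesis (H1) holds by the definition of $M_n$. By Lemma \ref{expand},
$|DR(y)[y]|\le o(1)|y|_n^k$ as $c\to0$. Since $R(0)=0$, integration along rays gives (H2) with
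$\theta=o(1)$. On bounded sets, $DG_0(y)$ and $DR(y)$ have the form $h\mapsto\int_\Om gh$ with
$g$ bounded in $L^2(\Om)$. As $V_n$ embeds compactly in $L^2(\Om)$, (H3) holds.

For small $c$, Proposition \ref{abs} therefore provides a critical point $v=\delta y$ of $\Phi$ with
\begin{equation}\label{level}
0<|v|_n\le2\delta,\qquad \sigma G(v)>\tfrac12M_n|v|_n^k .
\end{equation}
The function $u:=U(v)$ is even in $t$, satisfies \eqref{weak}, and $|u|_\infty\le C\delta$.
It is a $C^2$ solution of \eqref{freq} by Lemma \ref{reg} below.

The nonzero Fourier coefficients of $v$ are among those of $u$. Hence $u$ is not constant in time,
its minimal period is $2\pi/(mn)$ for an integer $m\ge1$, and $v\in V_{mn}$.
If $m\ge2$, then $|v|_{mn}=|v|_n/m$ and \eqref{gap} give
$$\sigma G(v)\le M_{mn}\,m^{-k}|v|_n^k\le\tfrac12M|v|_n^k\le\tfrac12M_n|v|_n^k ,$$
contrary to \eqref{level}. So $m=1$.

Finally, $u(t+\pi,\pi-x)$ is also an even solution with the same minimal period.
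By \eqref{odd} its component on the modes $j=|l|$ is $-v$, so it differs from $u$.
\end{pf}

It remains to check \eqref{gap}.

\subsection{Case I: $q<2p-1$}

Here $b\ne0$ and we take $\sigma$ to be its sign. Since $G(D_nv)=G(v)$, we have
$M_n=M_1\in(0,\infty)$ for every $n$. So \eqref{gap} holds with $N_0=1$, and we have proved:

\begin{theorem}\label{th1}
Let $f$ satisfy (F) with $q<2p-1$; this includes every odd $p$, with $q=p$ and $b=a$.
There is $c=c(f)>0$ such that, whenever $\om\in W_\gamma$, $(\om-1)b>0$, $n\ge1$ and
$$\big(|\om-1|n^2\big)^{(p-1)/(q-1)}\le c\,\gamma,$$
equation \eqref{main} has a pair of $C^2$ solutions, even in time, of minimal period $2\pi/(n\om)$.
\end{theorem}

\subsection{Case II: $q=2p-1$}

Now $p$ is even and $k=2p$. For $v=\eta(t+x)-\eta(t-x)\in V_1$ put
$$
P(s,s'):=(\eta(s)-\eta(s'))^p\ge0,\qquad
I(\eta):=\int_{0<s_1<s_2<s_3<s_4<2\pi}P(s_1,s_3)\,P(s_2,s_4)\,ds .
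$$
We regard $P$ as a weight on the chords of the circle $\T$. Then $I(\eta)$ is the integral,
over all inscribed quadrilaterals, of the product of the weights of the two diagonals.
The next lemma is proved in the Appendix.

\begin{lemma}\label{formula}
$\displaystyle\int_\Om v^p\,T_1v^p=\tfrac14I(\eta)$. Consequently
$\displaystyle G(v)=\frac b{2p}\int_\Om v^{2p}-\frac{a^2}8I(\eta)$.
\end{lemma}

\begin{lemma}\label{chords}
For every odd continuous function $\eta$ on $\T$,
$$\pi^4\la\eta^p\ra^2\le I(\eta)\le2^{2p-1}\pi^4\la\eta^p\ra^2 .$$
\end{lemma}

\begin{pf}
Of the $24$ ways to label the vertices of a quadrilateral by $1,\dots,4$, eight make $\{1,3\}$ and
$\{2,4\}$ the diagonals. Hence $8I(\eta)\le(\int_{\T^2}P)^2$. The odd moments of $\eta$ vanish,
so by H\"older's inequality
$$
\int_{\T^2}P=4\pi^2\sum_{i\text{ even}}\binom pi\la\eta^i\ra\la\eta^{p-i}\ra
\le4\pi^2\,2^{p-1}\la\eta^p\ra .
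$$
This gives the upper bound.

For the lower bound let $0<y_1<y_2<y_3<y_4<\pi$ and $\lambda_i:=\eta(y_i)^p$.
For each of the four choices of signs, the quadrilateral with vertices $\pm y_1,y_2,y_3,\pm y_4$
has diagonals $\{\pm y_1,y_3\}$ and $\{y_2,\pm y_4\}$. Since $\eta$ is odd and $p$ is even,
$$P(y_i,y_j)+P(-y_i,y_j)\ge2(\lambda_i+\lambda_j).$$
These four families of quadrilaterals and their images under $s\mapsto-s$ are disjoint.
Discarding all other quadrilaterals, we get
$$
I(\eta)\ge8\int_{0<y_1<y_2<y_3<y_4<\pi}(\lambda_1+\lambda_3)(\lambda_2+\lambda_4)\,dy .
$$
The integrand is $\lambda_1\lambda_2+\lambda_2\lambda_3+\lambda_3\lambda_4+\lambda_1\lambda_4$.
In each term, call $\alpha<\beta$ the two variables that occur and integrate out the other two.
The four resulting factors add up to
$$
\frac{(\pi-\beta)^2}2+\alpha(\pi-\beta)+\frac{\alpha^2}2+\frac{(\beta-\alpha)^2}2
=\frac{(\pi-\beta+\alpha)^2+(\beta-\alpha)^2}2\ge\frac{\pi^2}4 .
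$$
Therefore
$I(\eta)\ge2\pi^2\int_{0<\alpha<\beta<\pi}\eta(\alpha)^p\eta(\beta)^p\,d\alpha\,d\beta=\pi^4\la\eta^p\ra^2$.
\end{pf}

Suppose first that $b\le0$, and take $\sigma=-1$. By the two lemmas,
$$
\Gamma\le-G\le2^{k-1}\Gamma,\qquad\text{where }\
\Gamma(v):=\frac{|b|}{2p}\int_\Om v^{2p}+\frac{\pi^4a^2}8\la\eta^p\ra^2 .
$$
Since $\Gamma(D_nv)=\Gamma(v)$, the supremum $M\in(0,\infty)$ of $\Gamma$ on the unit sphere of
$V_n$ does not depend on $n$. So \eqref{gap} holds with $N_0=1$, and we have proved:

\begin{theorem}\label{th2}
Let $f$ satisfy (F) with $q=2p-1$ and $b\le0$. There is $c=c(f)>0$ such that, whenever
$\om\in W_\gamma$, $\om<1$, $n\ge1$ and
$$\big(|\om-1|n^2\big)^{1/2}\le c\,\gamma,$$
equation \eqref{main} has a pair of $C^2$ solutions, even in time, of minimal period $2\pi/(n\om)$.
\end{theorem}

For $b>0$ the two terms of $G$ have opposite signs, and we let $n$ tend to infinity.

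\begin{theorem}\label{th3}
Let $f$ satisfy (F) with $q=2p-1$ and $b>0$. There are $c>0$ and $N_0\ge1$, depending only on $f$,
with the following property. Let $\om\in W_\gamma$, and assume either that $\om>1$, or that
$\om<1$ and $b<p\pi^2a^2/24$. If $n\ge N_0$ and
$$\big(|\om-1|n^2\big)^{1/2}\le c\,\gamma,$$
then \eqref{main} has a pair of $C^2$ solutions, even in time, of minimal period $2\pi/(n\om)$.
\end{theorem}

\begin{pf}
Let $v\in V_1$ with $|v|_1=1$, and cut $(0,2\pi)$ into $n$ equal intervals.
The simplex in the definition of $I$ has volume $2\pi^4/3$. Outside a part of volume $O(1/n)$,
it is a union of products of four distinct intervals. On each such cube the integrand of
$I(\eta(n\,\cdot))$ has mean value $\la v^p\ra^2$, by \eqref{char}. Hence, uniformly in $v$,
$$
G(D_nv)=G_\infty(v)+O(1/n),\qquad
G_\infty(v):=\frac{\pi^2b}p\la v^{2p}\ra-\frac{\pi^4a^2}{12}\la v^p\ra^2 .
$$
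So $M_n$ converges to the finite number $M_\infty:=\sup_{|v|_1=1}\sigma G_\infty(v)$.
If $M_\infty>0$, then \eqref{gap} holds with $M=M_\infty/2$ and $N_0$ large.
By homogeneity it suffices to find one $v\in V_1$ with $\sigma G_\infty(v)>0$.

For $\sigma=1$, take a smooth odd $\eta\ne0$ supported in $[-\kappa,\kappa]\subset\T$.
Then $v$ vanishes outside a fraction $2\kappa/\pi$ of $\Om$, and the Cauchy--Schwarz inequality gives
$\la v^p\ra^2\le(2\kappa/\pi)\la v^{2p}\ra$. Thus $G_\infty(v)>0$ for small $\kappa$.

For $\sigma=-1$, take smooth odd functions $\eta$ with $|\eta|\le1$ that converge almost everywhere
to the sign of $\sin s$. By \eqref{char}, $\la v^p\ra\to2^{p-1}$ and $\la v^{2p}\ra\to2^{2p-1}$. So
$$G_\infty(v)\to4^p\pi^2\Big(\frac b{2p}-\frac{\pi^2a^2}{48}\Big),$$
which is negative when $b<p\pi^2a^2/24$.
\end{pf}

\section{Regularity}\label{sec:reg}

The following lemma completes the proof of Proposition \ref{key}, and so of the three theorems.
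No uniformity in $n$ or $\om$ is needed here.

\begin{lemma}\label{reg}
Let $\om\ne1$ and $v\in V_n\cap B$, and suppose that $u=U(v)$ satisfies \eqref{weak}.
Then $u\in C^2(\overline\Om)$ and $u$ solves \eqref{freq}.
\end{lemma}

\begin{pf}
Let $X^i:=X_n\cap C([0,\pi];H^{i+1}(\T))$. Time translations form a strongly continuous group on
$X_n$ with generator $\partial_t$. So $h\in X^i$ exactly when $\tau\mapsto h(\cdot+\tau,\cdot)$ is a
$C^i$ curve in $X_n$. The maps $U$ and $h\mapsto f(h)$ are $C^3$ and commute with translations.
By the chain rule they preserve membership in $X^i$ for $i\le3$.

Suppose that $u\in X^i$ with $i=0$ or $1$. Then $f(u)\in X^i$, so
$\sum|l|^{2i+2}|f(u)_{lj}|^2<\infty$. For $j=|l|$, \eqref{weak} reads
$(\om^2-1)l^2v_{lj}=f(u)_{lj}$. Hence $\eta\in H^{i+3}(\T)$, so $v\in X^{i+2}$ and
$u=U(v)\in X^{i+2}$. Using this with $i=0$ and then with $i=1$, we find $u\in X^3$.

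Now $g:=\om^2u_{tt}+f(u)$ belongs to $C([0,\pi];H^2(\T))$. Integrating twice in $x$, we obtain
$z\in C^2([0,\pi];H^2(\T))$ with $z_{xx}=g$ and $z=0$ at $x=0,\pi$.
By \eqref{weak}, $z_{lj}=-g_{lj}/j^2=u_{lj}$, so $z=u$. Thus $u$ solves \eqref{freq} and lies in
$C^2([0,\pi];H^2(\T))\cap C([0,\pi];H^4(\T))$, which is contained in $C^2(\overline\Om)$.
\end{pf}

\section{Appendix}

\begin{pfn}{\ref{comp}}
The substitution $t\mapsto t/n$ maps $X_n$ isometrically onto $X_1$, so we may take $n=1$.
The first two bounds come from the embedding $H^1(\T)\subset L^\infty(\T)$ and the product rule.
The chain rule gives $\|\psi(u)\|\le C_\psi|u|_\infty^{i-1}\|u\|$ for $\|u\|\le1$.
It also shows that $u\mapsto\psi(u)$ is continuous on $X_1$ for every $\psi\in C^1$.
For $\psi\in C^2$ it follows that
$$\psi(u+h)-\psi(u)-\psi'(u)h=h\int_0^1\big(\psi'(u+sh)-\psi'(u)\big)ds=o(\|h\|).$$
Since $f\in C^4$, we can apply this to $f$, $f'$ and $f''$.
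\end{pfn}

\begin{pfn}{\ref{lin}}
For $j\ne|l|$, the product $\big|j-\om|l|\big|\,(j+\om|l|)=|j^2-\om^2l^2|$ is at least
$(j-\om|l|)^2$. It is also at least $\gamma/2$: for $l\ne0$ it is at least
$(\gamma/|l|)\,\om|l|$, and for $l=0$ it is at least $1$.
At most two integers $j$ satisfy $\big|j-\om|l|\big|<1$. Hence, for every $l$,
$$
\sum_{j\ne|l|}\frac1{|j^2-\om^2l^2|}\le\frac4\gamma+2\sum_{i\ge1}\frac1{i^2}\le\frac8\gamma .
$$
Let $h_l(x)$ denote the Fourier coefficients of $h$ in time, so that
$|h_{lj}|\le\frac2\pi\int_0^\pi|h_l|$. The sine series of $(T_\om h)_l$ converges uniformly, and
$$\max_x|(T_\om h)_l(x)|^2\le\frac C{\gamma^2}\int_0^\pi|h_l(x)|^2dx .$$
Multiply by $1+l^2/n^2$ and sum over $l$. The right side becomes at most $C\gamma^{-2}\|h\|^2$.
So the series $\sum_l(T_\om h)_l(x)e^{ilt}$ converges in $X_n$, its sum vanishes at $x=0,\pi$,
and the first bound in \eqref{linest} holds. The second follows from Parseval's identity, the
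Cauchy--Schwarz inequality and
$$
\Big|\frac1{j^2-\om^2l^2}-\frac1{j^2-l^2}\Big|
=\frac{|\om^2-1|\,l^2}{|j^2-\om^2l^2|\,|j^2-l^2|}\le\frac{2|\mu|}\gamma\,\frac{l^2}{n^2}.
$$
\end{pfn}

\begin{pfn}{\ref{range}}
Let $\rho:=(c_0\gamma)^{1/(p-1)}\le1/2$. By Lemmas \ref{comp} and \ref{lin}, on the ball
$\|u\|\le2\rho$ the differential of $u\mapsto T_\om f(u)$ has norm at most
$C\|u\|^{p-1}/\gamma$. This is at most $1/2$ if $c_0$ is small.
For $\|v\|<\rho$ the map $u\mapsto v-T_\om f(u)$ is then a contraction of that ball into itself.
Its fixed point $u=U(v)$ satisfies $\|u\|\le\|v\|+\frac12\|u\|$ and
$\|u-v\|\le C\|u\|^p/\gamma$, which gives \eqref{fix}.
The Implicit Function Theorem shows that $U$ is $C^3$. The symmetries follow from the uniqueness
of the fixed point.
\end{pfn}

\begin{pfn}{\ref{formula}}
Both sides are continuous under uniform convergence of $\eta$, so we may assume that $\eta$ is smooth.
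Following \cite[Lemma 4.9]{BB0}, put
$$
Z(\alpha,\beta):=\int_\alpha^\beta\!\int_\beta^{\alpha+2\pi}P(s,s')\,ds'\,ds,\qquad
z(t,x):=\tfrac18Z(t-x,t+x).
$$
Then $z$ is $2\pi$-periodic in $t$ and vanishes at $x=0,\pi$. Since $P$ is symmetric and periodic,
$\partial_\alpha\partial_\beta Z=2P(\alpha,\beta)$. As
$\partial_t^2-\partial_x^2=4\partial_\alpha\partial_\beta$, we get $z_{tt}-z_{xx}=v^p$, that is,
$(j^2-l^2)z_{lj}=(v^p)_{lj}$. Thus $v^p$ has no modes with $j=|l|$, while $z-T_1v^p$ has only such
modes. It follows that
$$
\int_\Om v^p\,T_1v^p=\int_\Om v^pz
=\frac1{16}\int_0^{2\pi}d\alpha\int_{\alpha<s<\beta<s'<\alpha+2\pi}P(\alpha,\beta)\,P(s,s')\,ds\,d\beta\,ds' .
$$
Each inscribed quadrilateral is counted four times, once for each choice of the vertex $\alpha$.
So the right side equals $I(\eta)/4$.
\end{pfn}

\end{document}
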